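# Three-loop and all-order mass logarithms in the $gg\to Hg$ amplitude mediated by a light quark

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an all-order formula for the $gg\to Hg$ helicity amplitudes mediated by a nearly massless quark, for generic values of the Mandelstam variables. The amplitude is a sum over gluon pairs of the $gg\to H$ form factor, multiplied by ratios of massless amplitudes, plus a remainder with only one mass logarithm per loop. The formula holds for all powers of the logarithm in the planar limit, and for the four highest powers at each order in full colour. We use it to obtain the terms $\ln^6 m_b,\dots,\ln^3 m_b$ of the three-loop amplitudes.

## 1 Introduction

The transverse momentum distribution of the Higgs boson is sensitive to the Yukawa couplings of light quarks. For the bottom quark, this sensitivity comes mainly from the interference of top and bottom loops in $gg\to Hg$. The bottom loop is suppressed by $m_b^2/m_h^2$, but each order in $\alpha_s$ brings two powers of $\ell=\ln(-m_h^2/m_b^2)$. The $(n+1)$-loop amplitude therefore contains $\ell^{2n+2},\ell^{2n+1},\dots$. We call these terms the first, second and subsequent towers.

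The two-loop amplitude for small $m_b$ was computed by Melnikov, Tancredi and Wever [1], who left the resummation of its logarithms as an open problem. The next-to-leading order cross section is now available with full mass dependence [2]. At three loops the amplitude is known for a point-like $ggH$ coupling [3], but not for a light-quark loop.

The $gg\to H$ form factor is much better understood. Its double logarithms are caused by soft quark exchange and were resummed in Ref. [4]. The second tower was obtained in Ref. [5]. A factorization theorem, developed for $H\to\gamma\gamma$ [6] and extended to gluons in Ref. [7], gives three towers to all orders. The complete three-loop form factor is also known [8].

For $gg\to Hg$, the abelian double logarithms were resummed in Ref. [9]. The closest work to ours is that of Liu, Penin and Rehman [10], who resummed the leading logarithms in full QCD for $m_b\ll p_\perp\ll m_h$. Beyond that accuracy they kept only the part in which the jet decouples from the quark loop. They also observed that the one-loop coupling of the third gluon to the soft quark has a vanishing colour factor, a fact that reappears below. The region $p_\perp\sim m_b$ was recently analysed at one loop [11].

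In this paper we show that, for generic kinematics,

$$
\mathcal A(H\to g_1g_2g_3)=\sum_{(ij)}\frac{\mathcal A(H\to q_i\bar q_jg_k)}{\mathcal A(H\to q_i\bar q_j)}\;\mathcal A(H\to g_ig_j)+\text{remainder},
$$

where $q$ is a massless quark and the sum runs over pairs of gluons with equal helicities. The remainder is single-logarithmic, apart from a colour-suppressed term that first appears in the fifth tower. We compute the ingredients required for four towers.

The derivation uses the expansion by regions and renormalization-group consistency in soft-collinear effective theory. It thus has the same status as the factorization theorems of Refs. [6,7], and it is not a mathematical proof.

Section 2 fixes the notation. In Section 3 we factorize the amplitude, and in Section 4 we compare its soft function with that of the form factor. The coefficients of the formula are computed in Section 5. In Section 6 we present the helicity amplitudes and compare them with Refs. [1,10]. The continuation to production kinematics is given in Section 7, and we conclude in Section 8.

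## 2 The scattering amplitude

We study $H\to g(p_1)g(p_2)g(p_3)$ in QCD with $N_f$ massless quarks and a bottom quark of pole mass $m$. We set $s_{ij}=(p_i+p_j)^2$ and $x_{ij}=s_{ij}/m_h^2$. As in Ref. [1], $x=x_{12}$, $y=x_{13}$ and $z=x_{23}$, so that $x+y+z=1$. We work in the Euclidean region, $m_h^2<0$ and $x,y,z>0$, and take $m\to0$ at fixed $x,y,z$.

With the colour factor $f^{a_1a_2a_3}$ removed, the independent helicity amplitudes are

$$
\mathcal A_{+++}=\frac{\mathcal N\,m_h^2\;\Omega_{+++}}{\langle12\rangle\langle23\rangle\langle31\rangle},\qquad
\mathcal A_{++-}=\frac{\mathcal N\,[12]^3\;\Omega_{++-}}{m_h^2\,[13][23]},\qquad
\mathcal N=\frac{m^2}{v}\sqrt{\frac{\alpha_s^3}{2\pi}} .
\tag{2.1}
$$

Infrared poles are subtracted in the $\overline{\rm MS}$ scheme at $\mu^2=-m_h^2$. We write $\Omega=\sum_na^n\Omega^{(n)}$ with $a=\alpha_s^{(N_f)}(\mu)/2\pi$, so that $\Omega^{(n)}$ is the $(n+1)$-loop term. We use

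$$
\begin{aligned}
&\lambda_{ij}=\ln x_{ij},\qquad \ell_{ij}=\ell+\lambda_{ij},\qquad c=C_A-C_F,\qquad \beta_0=\tfrac{11}{6}C_A-\tfrac23T_RN_f,\\
&R(x,y)={\rm Li}_2(1-x)+{\rm Li}_2(1-y)+\ln x\ln y-\tfrac{\pi^2}{6}.
\end{aligned}
$$

The one-loop amplitudes [12] are

$$
\begin{aligned}
\Omega^{(0)}_{+++}&=\tfrac12\sum_{(ij)}\ell_{ij}^2+R(x,y)+R(x,z)+R(y,z)-4,\\
\Omega^{(0)}_{++-}&=\frac{\ell_{12}^2}{2x}+\frac{\ell}{x}\left[\frac{z-x}{z+x}\ln y+\frac{y-x}{y+x}\ln z\right]+\mathcal O(\ell^0).
\end{aligned}
\tag{2.2}
$$

The amplitude for $H\to g^+g^+$ is proportional to $\alpha_s m^2F(s)\,[12]/\langle12\rangle$. We denote the form factor $F$ at $\mu^2=-s$ by $\sum_na^n\bar F^{(n)}(\ell)$, where $\ell$ here stands for $\ln(-s/m^2)$. Converting Eq. (2.22) of Ref. [7] to the pole mass gives the first two of the following expressions:

$$
\begin{aligned}
\bar F^{(0)}&=\ell^2-4,\\
\bar F^{(1)}&=\frac{c}{12}\ell^4-C_F\ell^3+\left[\Big(1+\frac{5\pi^2}{12}\Big)C_A-\frac{2\pi^2}{3}C_F\right]\ell^2+\mathcal O(\ell),\\
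\bar F^{(2)}&=\frac{c^2}{180}\ell^6+f_5\ell^5+f_4\ell^4+f_3\ell^3+\mathcal O(\ell^2).
\end{aligned}
\tag{2.3}
$$

The constants $f_k$ are inputs to our calculation. They are given by the high-energy expansions of Ref. [8], where the form factor is $\mathcal C_Z=-m^2F/(2s)$. The first tower of $F$ is

$$
F_{\rm LL}(\ell)=2\int_{u,v>0,\;u+v<\ell}du\,dv\;e^{acuv}.
\tag{2.4}
$$

## 3 Factorization of the amplitude

The Yukawa vertex flips chirality, so the amplitude is of first order in $m/m_h$ at fixed Yukawa coupling. Each of the three collinear directions must contain at least one field. The power counting of Refs. [6,7] then allows three types of hard vertices:

- **(A)** Three gluons and an explicit factor $m$.
- **(B)** Two gluons and a $b\bar b$ pair of equal helicities in the third direction. The pair carries momentum fractions $\xi$ and $\bar\xi=1-\xi$, and annihilates into a gluon through a mass insertion.
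- **(C)** A $b$ quark in direction $i$, an antiquark in direction $j$ and a gluon in direction $k$. The two quarks turn into gluons by exchanging a soft quark.

Any additional collinear field or soft quark exchange costs a further power of $m/m_h$. In case (C) the conversion preserves helicity. Since the Higgs boson produces $b$ and $\bar b$ with equal helicities, only equal-helicity gluon pairs contribute.

The three-gluon and two-gluon amplitudes therefore read

$$
\begin{aligned}
\mathcal A_3&=Z_3\Big[H_3^A\,m+\sum_i\int_0^1\!d\xi\,H^B_{3,i}(\xi)\,\phi(\xi)+\sum_{(ij)}H^C_{ij}\;J\otimes J\otimes S_{3,ij}\Big],\\
\mathcal A_2&=Z_2\Big[H_2^A\,m+2\int_0^1\!d\xi\,H^B_{2}(\xi)\,\phi(\xi)+H^C_{2}\;J\otimes J\otimes S_{2}\Big].
\end{aligned}
\tag{3.1}
$$

The second line is the theorem of Ref. [7]. The coefficients $H$ are computed with massless quarks. In particular, $H^C_{ij}$ and $H_2^C$ are the amplitudes for $H\to q\bar qg$ and $H\to q\bar q$.

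The factor $Z_n$ is the on-shell matrix element of the $n$-gluon operator. It contains the infrared poles and the leading-power effects of a second closed $b$ loop. All other low-energy functions are normalized to it.

The collinear matrix element $\phi$ and the jet function $J$ each involve a single direction, so they are the same in both lines. The $\xi$ integrals and the soft convolutions separately have endpoint divergences. We regulate those of the pair $(ij)$ in the same way as those of $\mathcal A_2(s_{ij})$.

We now define $\mathcal R_{ij}=(Z_3/Z_2)\,H^C_{ij}/H_2^C$ and subtract the two lines:

$$
\mathcal A_3-\sum_{(ij)}\mathcal R_{ij}\,\mathcal A_2(s_{ij})
=Z_3\Big[h_A\,m+\sum_i\int_0^1\! d\xi\,h_i(\xi)\,\phi(\xi)+\sum_{(ij)}H^C_{ij}\,J\otimes J\otimes D_{ij}\Big].
\tag{3.2}
$$

Here $h_A$ is a hard coefficient, and

$$
D_{ij}=S_{3,ij}-S_2,\qquad
h_i(\xi)=H^B_{3,i}(\xi)-\sum_{j}\frac{H^C_{ij}}{H^C_2}\,H^B_2(\xi;s_{ij}).
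\tag{3.3}
$$

At tree level, up to constants, $H^C_2=[ij]$. The amplitude $H^C_{ij}$ equals $m_h^2/(\langle ik\rangle\langle kj\rangle)$ if gluon $k$ has positive helicity, and $[ij]^2/([ik][kj])$ if it has negative helicity. Multiplying the ratio by $[ij]/\langle ij\rangle$ reproduces the spinor factors in Eq. (2.1). After renormalization, Eq. (3.2) becomes

$$
\boxed{\;\Omega=\sum_{(ij)}w_{ij}\;r_{ij}\;F(s_{ij})+u_3\,\Delta+E\;}
\tag{3.4}
$$

with the weights

$$
w_{12}=w_{13}=w_{23}=\frac12\quad(+++),\qquad w_{12}=\frac1{2x},\;\;w_{13}=w_{23}=0\quad(++-).
$$

The factor $1/2$ is the colour weight for emission from a quark pair relative to a gluon pair. The quantities $r_{ij}$ and $u_3$ are the finite parts of $\mathcal R_{ij}$ and $Z_3$, normalized to one at lowest order.

The term $\Delta$ collects $h_A$ and the convergent part of the $\xi$ integrals, and $E$ contains the rest. In the next section we show that

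$$
\Delta^{(n)}=\mathcal O(\ell^{n+1}),\qquad E^{(0)}=E^{(1)}=0,\qquad E^{(n)}=\mathcal O(\ell^{2n-2}),
\tag{3.5}
$$

and that $E$ vanishes to all orders in the planar limit.

## 4 The soft quark function

Let $W_i(x)$ be the fundamental soft Wilson line along the direction $n_i$ of gluon $i$, and let $\psi$ be the soft quark field. We define

$$
Q_i=W_i^\dagger(x_i)\,\psi(x_i),\qquad U_{ij}=W_i^\dagger(0)\,W_j(0),
$$

where $x_i\propto n_i$ is the point at which the quark turns into a gluon. Decoupling the soft gluons from a vertex of type (C) gives the operators

$$
\bar Q_i\,T^{a_i}U_{ik}T^{a_k}U_{kj}T^{a_j}Q_j\qquad\text{and}\qquad \bar Q_i\,T^{a_i}U_{ij}T^{a_j}Q_j
$$

for three and two gluons, respectively. Their Dirac structures are identical.

We project these operators on $f^{a_ia_ka_j}$ and $\delta^{a_ia_j}$ using the Fierz identity. With $N=N_c$, the results are

$$
\begin{aligned}
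O_3&=\frac{(\bar Q_iQ_j)\,{\rm tr}\,U_{ik}\;{\rm tr}\,U_{kj}-\bar Q_i\,U_{kj}U_{ik}\,Q_j}{N^2-1},\\
O_2&=\frac{N\,(\bar Q_iQ_j)\,{\rm tr}\,U_{ij}-\bar Q_i\,U_{ij}\,Q_j}{N^2-1}.
\end{aligned}
\tag{4.1}
$$

The soft functions are the Fourier transforms of $\langle O_n\rangle/\mathcal W_n$. Here $\mathcal W_n$ is the correlator of $n$ adjoint Wilson lines, which is part of $Z_n$. Equation (4.1) has three consequences.

**(a)** If $n_k=n_j$ or $n_k=n_i$, one of the matrices $U$ equals unity, and $O_3=O_2$.

**(b)** In the planar limit the second term of each operator drops out, and expectation values of products of singlets factorize. Writing $\tau_{ij}=\langle{\rm tr}\,U_{ij}\rangle/N$, we have

$$
\frac{\langle O_3\rangle}{\mathcal W_3}=\frac{\langle\bar Q_iQ_j\rangle\,\tau_{ik}\tau_{kj}}{\tau_{ik}\tau_{kj}\tau_{ji}},\qquad
\frac{\langle O_2\rangle}{\mathcal W_2}=\frac{\langle\bar Q_iQ_j\rangle\,\tau_{ij}}{\tau_{ij}\tau_{ji}}.
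$$

These are equal, so $D_{ij}=0$ to all orders.

**(c)** For any $N$, $D_{ij}$ vanishes at one loop. To first order in the gluon field, the traces equal $N$ and $U_{kj}U_{ik}=U_{ij}$, so the two operators coincide. At second order they differ. At one loop, however, the two gluon fields in that difference must be contracted with each other. This gives $(N/2)(e_{ik}+e_{kj}-e_{ij})$ times the tree-level function, where $e_{ab}$ is the exchange between the lines $a$ and $b$. The same term occurs in $\mathcal W_3/\mathcal W_2$, and it cancels.

In full colour, $D_{ij}$ thus starts at $\mathcal O(a^2)$. We must determine whether this term, $D^{(2)}$, contains large logarithms. By invariance under rescalings of the $n_i$, it can depend only on $\mu$, on $m$ and on

$$
\omega^2=\frac{2\,\omega_i\,\omega_j}{n_i\cdot n_j},\qquad e^{2\eta}=\frac{\omega_j\;n_i\cdot n_k}{\omega_i\;n_j\cdot n_k},
$$

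where $\omega_i$ and $\omega_j$ are conjugate to $x_i$ and $x_j$. The variable $\eta$ is the rapidity of the soft quark relative to gluon $k$.

*Dependence on $\mu$.* The anomalous dimension of the soft function is fixed by those of the hard and jet functions. This consistency condition was used for $S_2$ in Ref. [7] and checked directly in Ref. [13]. Through two loops, the dipole formula [14] gives

$$
\Gamma_{q\bar qg}-\Gamma_{ggg}=(C_F-C_A)\,\gamma_{\rm cusp}\ln\frac{-s_{ij}}{\mu^2}+2\gamma_q-2\gamma_g=\Gamma_{q\bar q}-\Gamma_{gg}.
\tag{4.2}
$$

Hence $S_{3,ij}$ and $S_2$ obey the same evolution equation to this order. Since the lower orders of $D_{ij}$ vanish, $D^{(2)}$ is finite and independent of $\mu$.

*Dependence on $\omega$.* For $\omega\ll m$ the soft function is power suppressed. For $\omega\gg m$ it equals $m$ times a dimensionless function of the massless theory. For $D^{(2)}$ this function does not depend on $\mu$, so it cannot depend on $\omega$.

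*Dependence on $\eta$.* For $\eta\to\infty$ the soft quark moves along $n_i$, and there are three regions of gluon momenta.

1. Gluons boosted along $n_i$ cannot distinguish $n_j$ from $n_k$. They cancel in $D_{ij}$ by property (a).
2. Wide-angle gluons with wavelength of order $x_i$ do not resolve $x_j$. They see a total adjoint charge along the whole line $n_i$, and cancel against $\mathcal W_n$.
3. Wide-angle gluons with wavelength of order $x_j$ see $x_i$ at infinity. They produce a factor that depends on one scale only.

The factor from the third region has no one-loop term, by property (c). The limit of $D^{(2)}$ therefore comes entirely from two gluons in this region, and it is proportional to a single power $(\text{scale})^{-4\epsilon}$. Its coefficient is finite, so no logarithm arises. The limit $\eta\to-\infty$ is analogous.

It follows that $D^{(2)}$ has no logarithmic growth in any direction. Higher-order logarithms are generated by evolution, at most two per loop. The corrections to Eq. (4.2) are a constant at three loops and at most a single logarithm at higher orders [14], so they respect this counting. The order-$a^n$ term of $J\,J\,D_{ij}$ thus contains at most $2n-4$ logarithms. The integrals over $\ln\omega^2$ and $\eta$ add two more, which gives $\mathcal O(\ell^{2n-2})$.

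We turn to the collinear terms. For $\xi\to0$ one of the quarks becomes soft, and the coefficient $H_2^B$ factorizes into $H^C_2J(\xi s)/\xi$ [6,7]. In the same limit, $H^B_{3,i}$ factorizes into $\sum_jH^C_{ij}J(\xi s_{ij})/\xi$, dressed with the wide-angle factor of the third region.

The $1/\xi$ singularities therefore cancel in Eq. (3.3), except for the deviation of that factor from one. This deviation starts at $\mathcal O(a^2)$ and is absent in the planar limit. It cancels the endpoint divergence of the $D_{ij}$ term and obeys the same counting, so we assign it to $E$. The limit $\xi\to1$ is identical.

What remains of $h_i(\xi)$ is integrable at both endpoints and, for $\mu^2=-m_h^2$, does not contain $\ell$. All mass logarithms of $\Delta$ then come from $\phi(\xi)$ and the running Yukawa coupling. The evolution kernel of $\phi$ has no term proportional to $\ln\mu$, because the $b\bar b$ pair and the gluon carry the same colour charge (see Eq. (5.6)). It therefore generates one logarithm per loop. This establishes Eq. (3.5).

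## 5 Calculation of the coefficients

### 5.1 The ratios $r_{ij}$

The one-loop $H\to q\bar qg$ amplitudes are known [15]. Dividing their finite parts by that of $H\to q\bar q$, we obtain the one-loop coefficient of $r_{ij}$:

$$
\begin{aligned}
\rho_{ij}&=\frac{C_A}{4}\Big(\lambda_{ij}^2-\lambda_{ik}^2-\lambda_{jk}^2+\frac{\pi^2}{6}\Big)+\hat\rho_{ij},\\
\hat\rho_{ij}&=-\frac{C_A}{2}R(x_{ik},x_{jk})-\Big(C_F-\frac{C_A}{2}\Big)\big[R(x_{ij},x_{ik})+R(x_{ij},x_{jk})\big]+\delta_+\frac{c}{2}(1-x_{ij}).
\end{aligned}
\tag{5.1}
$$

Here $\delta_+=1$ for $+++$ and $\delta_+=0$ for $++-$. The two-loop massless coefficient contains no $\ell$, so it first enters the fifth tower.

A second closed $b$ loop affects $r_{ij}$ in two ways. First, the massless amplitudes depend on the coupling with $N_f+1$ flavours, $\bar a=a(1+\frac23T_R\,a\,\ell)$. Second, the factors $Z_n$ have finite parts. Through two loops these are products over dipoles [16]:

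$$
u_2=u(s)^2,\qquad u_3=u(s_{12})\,u(s_{13})\,u(s_{23}),
$$

where $\ln u(s)$ is linear in $\ln(-s)$.

The evolution of $u$ is the difference of $\frac12C_A\gamma_{\rm cusp}\ln(-s/\mu^2)+\gamma_g-d\ln g_s/d\ln\mu$ between the theories with $N_f$ and $N_f+1$ flavours. With $t=\ln(\mu^2/m^2)$, the known anomalous dimensions give

$$
\frac{d\ln u}{d\ln\mu}=-\frac{a^2C_AT_R}{4}\left[\Big(\frac{8t}{3}-\frac{40}{9}\Big)\ln\frac{-s}{\mu^2}+\frac{76}{27}-\frac{2\pi^2}{9}\right].
\tag{5.2}
$$

At $\mu=m$, the massive soft function [16] supplies the boundary value $-\frac{14}{27}a^2C_AT_R\ln(-s/m^2)$, up to a constant. Integrating up to $\mu^2=-m_h^2$, we find $\ln u=a^2B(\lambda)$ with $\lambda=\ln(s/m_h^2)$ and

$$
B(\lambda)=-\frac{C_AT_R}{8}\left[\frac49\ell^3+\Big(\frac{4\lambda}{3}-\frac{20}{9}\Big)\ell^2+\Big(\frac{188}{27}-\frac{2\pi^2}{9}-\frac{40\lambda}{9}\Big)\ell\right]+\mathcal O(\ell^0).
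\tag{5.3}
$$

Therefore

$$
r_{ij}=1+a\rho_{ij}+a^2\Big[B(\lambda_{ik}+\lambda_{jk}-\lambda_{ij})+\tfrac23T_R\,\rho_{ij}\,\ell+\mathcal O(\ell^0)\Big]+\mathcal O(a^3).
\tag{5.4}
$$

### 5.2 The remainder

The highest logarithm of $\Delta$ at each order requires only the tree-level $h_i(\xi)$. We remove the factor $\sqrt{\xi\bar\xi}$ that comes from the quark spinors. With the normalization $\phi=\ell+\dots$, the two-gluon coefficient is $H_2^B=1/\xi+1/\bar\xi$.

For $+++$, the colour-ordered amplitude is $m_h^2/(\langle q2\rangle\langle23\rangle\langle3\bar q\rangle)$. It is proportional to $1/(\xi\bar\xi)$ and cancels completely in Eq. (3.3), so $h_i=0$.

For $++-$ with the pair in direction 3, the amplitude is proportional to $\langle q\bar q\rangle^2$, which vanishes. For the pair in direction 1, we choose $p_1$ as the reference vector of both gluons. Then $\gamma\cdot\epsilon_3$ annihilates the quark spinors, and only three diagrams survive for the ordering $(q,2,3,\bar q)$. They give

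$$
-\frac{2[12]^3}{m_h^2[13][23]}\left[\frac{z}{x\,\xi\,d_\xi}+\frac1{d_\xi}+\frac1{d_{\bar\xi}}\right],\qquad d_\xi=z+\xi(1-z).
$$

The first term has both gluons on the quark line, and the other two contain the three-gluon vertex. The opposite ordering follows by exchanging $\xi\leftrightarrow\bar\xi$ and changing the sign.

The colour projection takes the difference of the two orderings. Using $z/(\xi d_\xi)=1/\xi-(x+y)/d_\xi$, this difference is proportional to

$$
\frac1{2x}\left[\frac1\xi+\frac1{\bar\xi}+(x-y)\Big(\frac1{d_\xi}+\frac1{d_{\bar\xi}}\Big)\right].
\tag{5.5}
$$

The first two terms equal $w_{12}H_2^B$, as Section 4 requires, and the rest is $h_1(\xi)$. The coefficient $h_2$ follows by exchanging $y\leftrightarrow z$.

Next we need the evolution of $\phi$ [7,17]. Let $\hat\phi$ be the matrix element in units of the running mass. In light-cone gauge, with a cutoff $\delta$ on momentum fractions, the kernel receives four contributions:

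- Gluon exchange within the octet pair gives $(C_F-C_A/2)\,[V+\ln(\xi\bar\xi/\delta^2)]$.
- The quark self-energies give $C_F[\frac32-\ln(\xi\bar\xi/\delta^2)]$.
- The normalization to the gluon matrix element gives $-C_A\ln\delta$.
- The running mass gives $\frac32C_F$.

The cutoff cancels in the sum. Including the mixing with operator (A), we have

$$
\frac{d\hat\phi}{dt}=1+\bar a(t)\,(\mathcal K+3C_F)\,\hat\phi,\qquad \mathcal K=\Big(C_F-\frac{C_A}{2}\Big)V-\frac{C_A}{2}\ln(\xi\bar\xi),
\tag{5.6}
$$

where $V$ is the chiral-odd kernel

$$
Vf(\xi)=\int_\xi^1d\xi'\,\frac{(\xi/\xi')f(\xi')-f(\xi)}{\xi'-\xi}+\int_0^\xi d\xi'\,\frac{(\bar\xi/\bar\xi')f(\xi')-f(\xi)}{\xi-\xi'} .
$$

We include in $\phi$ the factor $\exp(-3C_F\int_0^\ell\bar a\,dt)$, which expresses the running mass and Yukawa coupling through $m^2$. The leading logarithms are then

$$
\phi=\int_0^\ell dt\;\exp\Big[\mathcal K\int_t^\ell\bar a\,dt'-3C_F\int_0^t\bar a\,dt'\Big]\cdot1,
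\tag{5.7}
$$

with $\bar a(t)=a+a^2[\beta_0(\ell-t)+\frac23T_R\,t]+\dots$.

Direct integration gives $V\cdot1=\ln(\xi\bar\xi)$ and

$$
V\ln\xi=\ln(\xi\bar\xi)\ln\xi+{\rm Li}_2(\xi)+{\rm Li}_2(\bar\xi)-\frac{\pi^2}{6}=\ln^2\xi .
$$

Hence $\mathcal K\cdot1=-c\ln(\xi\bar\xi)$ and $\mathcal K^2\cdot1=c^2(\ln^2\xi+\ln^2\bar\xi)+c\,C_A\ln\xi\ln\bar\xi$. The expansion of Eq. (5.7) is

$$
\phi=\Big\{\ell+\frac{a\ell^2}{2}(\mathcal K-3C_F)+\frac{a^2\ell^3}{6}\Big[\mathcal K^2+\big(\beta_0+\tfrac43T_R-3C_F\big)\mathcal K+C_F(9C_F-6\beta_0-2T_R)\Big]+\dots\Big\}\cdot1 .
$$

Convolving with $h_1$ and $h_2$, we obtain $\Delta^{(n)}=\delta_n\,\ell^{n+1}+\mathcal O(\ell^n)$. For $+++$ all $\delta_n$ vanish. For $++-$,

$$
\delta_n=\frac{x-y}{x(x+y)}\,g_n(z)+\frac{x-z}{x(x+z)}\,g_n(y),
\tag{5.8}
$$

where

$$
\begin{aligned}
g_0&=G_0,\qquad g_1=-\tfrac12\,(c\,G_1+3C_F\,G_0),\\
g_2&=\tfrac16\Big[c^2G_2+c\,C_AG_3-c\big(\beta_0+\tfrac43T_R-3C_F\big)G_1+C_F(9C_F-6\beta_0-2T_R)\,G_0\Big].
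\end{aligned}
\tag{5.9}
$$

The functions $G_0,\dots,G_3$ are the integrals of $1$, $\ln(\xi\bar\xi)$, $\ln^2\xi+\ln^2\bar\xi$ and $\ln\xi\ln\bar\xi$ with the measure $(1-z)\,d\xi/d_\xi$:

$$
\begin{aligned}
G_0&=-\ln z, & G_2&=2\,{\rm Li}_3(1-z)-2\,{\rm Li}_3(1-1/z),\\
G_1&=-2\,{\rm Li}_2(1-z)-\tfrac12\ln^2z,\quad & G_3&=2\,{\rm Li}_3(1-z)-S_{1,2}(1-z)+\Big[\frac{\pi^2}{6}-{\rm Li}_2(1-z)\Big]\ln z .
\end{aligned}
\tag{5.10}
$$

Here $S_{1,2}$ is the Nielsen polylogarithm. The values of $w_{ij}$ and $\delta_0$ reproduce all the logarithms of $m$ in Eq. (2.2).

## 6 Helicity amplitudes

To the accuracy we need, evolving $F(s_{ij})$ from $\mu^2=-s_{ij}$ to $\mu^2=-m_h^2$ multiplies it by $\exp(-aC_A\lambda_{ij}^2/2)$ and replaces $a$ by $a-a^2\beta_0\lambda_{ij}$. We therefore define

$$
K_{ij}=\rho_{ij}-\frac{C_A}{2}\lambda_{ij}^2=\hat\rho_{ij}-\frac{C_A}{4}\big(\ln^2x+\ln^2y+\ln^2z\big)+\frac{\pi^2C_A}{24}.
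$$

At two loops, Eq. (3.4) gives

$$
\Omega^{(1)}=\sum_{(ij)}w_{ij}\Big[\bar F^{(1)}(\ell_{ij})+K_{ij}\,\ell_{ij}^2\Big]+\delta_1\ell^2+\mathcal O(\ell).
\tag{6.1}
$$

At three loops, in full colour and including the diagrams with two $b$ loops, we find

$$
\boxed{\begin{aligned}
\Omega^{(2)}={}&\sum_{(ij)}w_{ij}\Big\{\bar F^{(2)}(\ell_{ij})+(K_{ij}-\beta_0\lambda_{ij})\,\bar F^{(1)}(\ell_{ij})\\
&\qquad\quad+\Big[B(\lambda_{ik}+\lambda_{jk}-\lambda_{ij})+\tfrac23T_R\,\rho_{ij}\,\ell\Big]\big(\ell_{ij}^2-4\big)\Big\}\\
&+\delta_2\,\ell^3+\Delta^{(0)}\sum_{(ij)}B(\lambda_{ij})+\mathcal O(\ell^2).
\end{aligned}}
\tag{6.2}
$$

Here $\Delta^{(0)}=\Omega^{(0)}-\sum w_{ij}(\ell_{ij}^2-4)$ is fixed by the one-loop amplitude. Equation (6.2) determines the coefficients of $\ell^6$, $\ell^5$, $\ell^4$ and $\ell^3$ for arbitrary $x,y,z$.

Beyond three loops the result is simplest for the diagrams with one $b$ loop and any number of massless quark loops. For these, $u=1$ and $\Delta$ lies below the fourth tower. For all $n\ge3$,

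$$
\Omega^{(n)}=\sum_{(ij)}w_{ij}\Big\{\bar F^{(n)}(\ell_{ij})+\big[K_{ij}-(n-1)\beta_0\lambda_{ij}\big]\bar F^{(n-1)}(\ell_{ij})\Big\}+\mathcal O(\ell^{2n-2}).
\tag{6.3}
$$

With the resummed form factor of Ref. [7], this gives three towers to all orders. It also reduces the fourth tower to that of the form factor.

### 6.1 Soft and collinear limits at two loops

Reference [1] presents the two-loop amplitudes $\overline\Omega^{(2l),\rm fin}$ in two limits, using Catani's subtraction and $N_f+1$ flavours. Choosing $\mu^2=-m_h^2$ removes the explicit $i\pi$ term from those expressions. The two schemes are then related by

$$
\Omega^C\equiv\Omega^{(1)}+\Big[\frac{C_A}{4}\sum\lambda_{ij}^2-\frac{\pi^2C_A}{8}\Big]\Omega^{(0)}=\overline\Omega^{(2l),\rm fin}+\frac12\big[\ell+\beta_0\ln(xyz)\big]\Omega^{(0)}.
\tag{6.4}
$$

We set $N_c=3$, $Y=\ln y$ and $Z=\ln z$. In the soft limit $y,z\to0$ we have $R(y,z)\to YZ+\pi^2/6$, while $R(x,y)$ and $R(x,z)$ vanish. Equation (6.1) then gives, up to $\mathcal O(\ell)$,

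$$
\begin{aligned}
\Omega^C_{+++}={}&\frac{5}{24}\ell^4+\Big[\frac5{18}(Y+Z)-2\Big]\ell^3\\
&+\Big[\frac5{12}(Y^2+Z^2)-\frac7{12}YZ-2(Y+Z)+\frac{16}{3}+\frac{5\pi^2}{72}\Big]\ell^2,\\
\Omega^C_{++-}={}&\frac{5}{72}\ell^4-\frac23\ell^3+\Big[\frac5{12}(Y^2+Z^2)-\frac34YZ+2(Y+Z)+\frac32+\frac{35\pi^2}{72}\Big]\ell^2 .
\end{aligned}
\tag{6.5}
$$

The variables of Ref. [1] are $L=-\ell$, $\tau L=\ell+Y+Z$ and $\xi=Y-Z$. Substituting them into the soft-limit formulas of that paper reproduces every term of Eq. (6.5).

For example, the constants that multiply $\ell^2$ there are

$$
\frac{23}{6}-3+\frac92+\frac{(31-2-19)\pi^2}{144}\quad(+++),\qquad -3+\frac92+\frac{(129-38-21)\pi^2}{144}\quad(++-).
$$

In our formula the second constant is the sum of three separate contributions: $\frac32+\frac{\pi^2}{18}$ from the form factor, $-\frac{\pi^2}{8}$ from $\hat\rho_{12}$, and $\frac{5\pi^2}{9}$ from $\delta_1$.

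In the collinear limit $y\to0$, with $\bar z=1-z$, we find

$$
\begin{aligned}
\Omega^C_{+++}&=\frac5{24}\ell^4+\Big[\frac5{18}\ln(yz\bar z)-2\Big]\ell^3+\Big[\frac5{12}Y-\frac7{12}\ln(z\bar z)-2\Big]Y\ell^2+\dots,\\
\bar z\,\Omega^C_{++-}&=\frac5{72}\ell^4+\Big[\frac5{18}\ln\bar z-\frac23\Big]\ell^3+\Big[(1-2z)\Big(\frac5{12}Y+2\Big)+\frac{\ln\bar z}{12}-\frac{3\ln z}{4}\Big]Y\ell^2+\dots
\end{aligned}
\tag{6.6}
$$

The dots denote terms $\ell^2Y^0$ and lower powers of $\ell$. These expressions also agree with Ref. [1], whose collinear variable is given by $\eta L=\ell+Y$. No parameter has been adjusted in either comparison.

### 6.2 Leading logarithms in the soft limit

Let $I(Z;\ell)$ be the integral of $e^{acuv}$ over the part $u<|Z|$ of the triangle in Eq. (2.4). Let $I_0$ be its integral over the rectangle $u<|Z|$, $v<|Y|$.

In our helicity labelling, the all-order result of Ref. [10], Eqs. (3.15)–(3.17), can be rearranged as

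$$
\begin{aligned}
\Omega_{++-}&=\tfrac12F_{\rm LL}(\ell)+I(Z;\ell)+I(Y;\ell)-I_0,\\
\Omega_{+++}&=\Omega_{++-}+e^{acYZ}\Big[\tfrac12F_{\rm LL}(\ell+Y)-I(Z;\ell+Y)+(Y\leftrightarrow Z)\Big].
\end{aligned}
\tag{6.7}
$$

An overall factor $e^{-aC_AYZ/2}$ converts their infrared subtraction to that of Eq. (6.4).

This has the form of Eq. (3.4). The first-order coefficients of the dipoles are $-C_AYZ/2$ and $(C_A/2-C_F)YZ$, as in Eq. (5.1). At order $a^n$, the highest power of $\ell$ in $I(Z;\ell)$ is

$$
\frac{c^n\,|Z|^{n+1}\,\ell^{n+1}}{(n+1)\,(n+1)!}.
$$

Equation (5.7) gives the same term for every $n$, because $\mathcal K$ acts as multiplication by $c\,|\ln\xi|$ at small $\xi$. In $\Omega_{+++}$ these terms cancel, in agreement with $\delta_n=0$.

## 7 The analytic continuation

All dependence on the kinematics enters through $\ell_{ij}$, the function $R$ and the functions $G_k$. The integral representations show that the $G_k(z)$ are analytic away from the negative real axis. They vanish at $z=1$, so the poles of Eq. (5.8) at $x+y=0$ and $x+z=0$ are spurious.

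For $g_1g_2\to Hg_3$ one has $x>1$ and $y,z<0$. The amplitudes follow from the substitutions

$$
\ell\to\ln(m_h^2/m^2)-i\pi,\qquad y\to y+i0,\qquad z\to z+i0 .
$$

For $g_2g_3\to Hg_1$ the roles of $x$ and $z$ are exchanged. The standard anomalous dimension $\Gamma_{ggg}$ then moves the subtraction scale from $-m_h^2$ to any positive value.

## 8 Conclusions

We have reduced the double-logarithmic mass dependence of the $gg\to Hg$ amplitude to that of the $gg\to H$ form factor. The reduction rests on Eq. (4.1): the third gluon decouples from the soft quark at one loop, and to all orders in the planar limit. The resulting formula extends the leading-logarithmic, soft-limit analysis of Ref. [10] to four towers and to generic kinematics. It gives the four highest logarithms of both three-loop helicity amplitudes.

The result has three limitations:

- Logarithms of $y$ and $z$ are kept exactly in each coefficient, but they are not resummed when they become large.
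- The two-loop term linear in $\ell$ is not predicted, because it requires $h_i(\xi)$ at one loop. It is contained in the result of Ref. [1].
- The two-loop comparison cannot test the estimate of $E$ in Section 4, since $E$ starts at three loops. That estimate concerns only colour-suppressed terms.

The fifth tower requires one new ingredient in the soft sector, the two-loop difference of the operators in Eq. (4.1). Equation (6.2) provides a check for a future complete three-loop calculation of the top-bottom interference in Higgs plus jet production.
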